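# Counter-ion density profile around a charged disk at arbitrary coupling: the transition at Ξ = 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the density profile of the counter-ions condensed on a charged disk in two dimensions. The result holds at every real coupling $\Xi>0$, up to constant factors independent of the distance and of the number of ions. Far from a large disk on the scale of the Gouy–Chapman length, the density is of order $x^{-2}$ for $\Xi<2$, $1/(x^2\log x)$ for $\Xi=2$, and $x^{-\Xi}$ for $\Xi>2$. For $\Xi<2$ the logarithmically averaged amplitude of the tail is exactly $1-\Xi/2$ times the Poisson–Boltzmann value. Up to bounded terms, the potential drop across a cloud of $n$ ions is $(2-\Xi)\log n$, $\log\log n$ and $0$ in the three regimes. The derivations are rigorous and use no expansion in the coupling.

## I. Introduction

We consider an impenetrable disk of radius $R$ and charge $Q_1$, surrounded by $N$ point ions of charge $-q$. The ions are enclosed by a concentric circle of radius $D$ and charge $Q_2\ge0$. All charges interact through the logarithmic potential, and $Q_1+Q_2=Nq$. At inverse temperature $\beta$ the dimensionless parameters are

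$$
\xi=\frac{\beta qQ_1}{2},\qquad \xi_B=\frac{\beta qQ_2}{2},\qquad \Xi=\frac{\beta q^2}{2}=\frac\Gamma2,\qquad \Delta=\log\frac DR .
$$

Naji and Netz [1] and Burak and Orland [2] found that the ions condense one at a time as $\xi$ increases beyond 1. Mallarino and Téllez [3] computed the density profile approximately at weak and strong coupling. For integer $\Xi$ they expressed it exactly as a sum over partitions. These sums give the decay for $r\gg R$ at fixed $N$, but for $\Xi\ge2$ they do not reveal the shape of the cloud when $N$ is large.

That shape is tied to a basic question about the planar double layer: how does the density $\rho$ decay with the distance $x$ to the wall? Poisson–Boltzmann theory gives $1/(2\pi\Xi x^2)$, and the exact solution at $\Xi=1$ gives $1/(4\pi x^2)$ [4,5]. From exact computations with at most ten ions, Šamaj and Trizac [4] inferred that the inverse square law persists at $\Xi=2$ and fails at $\Xi=3$.

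The closest result to ours is a recent prediction of Li [6], who splits the interaction into a wall part and a Dirichlet Green function. Assuming that the two parts decouple, and using a local pressure approximation, Li finds a screening threshold at $\Xi=2$ and a potential growing as $\max(2-\Xi,0)\log x$. Here we prove this prediction for the disk, with a bounded remainder. We also obtain the behavior at the threshold and matching upper and lower bounds on the density at all couplings.

We use the same splitting, together with several other known ideas. The picture of a correlated layer that attracts a distant ion through an image charge is due to Shklovskii [7]. Loop equations were used to control fluctuations by Johansson [8] and, in the plane, by Ameur, Hedenmalm and Makarov [9]. Our way of extracting moment bounds from them follows Bourgade, Mody and Pain [10]. Our bound on correlation functions is a variant of Thoma's isotropic averaging [11].

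Section II presents the model and the main result. Section III derives the relations valid at all couplings. The cases $\Xi<2$, $\Xi=2$ and $\Xi>2$ are treated in Secs. IV, V and VI. Two estimates used throughout are proved in the appendices.

## II. The model

Let $z_j=e^{y_j+i\theta_j}$ be the position of ion $j$ in units of $R$, with $0\le y_j\le\Delta$. The Boltzmann factor is proportional to

$$
\prod_j|z_j|^{-2\xi}\prod_{j<k}|z_j-z_k|^{2\Xi},\qquad \xi+\xi_B=N\Xi. \tag{2.1}
$$

We assume $\xi>1$.

### A. Large Δ limit

In the sector $y_1<\dots<y_N$, the weight with respect to $\prod dy_j\,d\theta_j$ is

$$
\prod_je^{-2b_jy_j}\prod_{j<k}|1-z_j/z_k|^{2\Xi},\qquad b_j=\xi-1-(j-1)\Xi. \tag{2.2}
$$

The exponent $b_j$ is positive exactly when $j\le n$, where

$$
n=\left\lceil\frac{\xi-1}{\Xi}\right\rceil=N-\left\lfloor\frac{1+\xi_B}{\Xi}\right\rfloor,
\qquad
b:=b_n=\Xi\left(1+\left\lfloor\frac{1+\xi_B}{\Xi}\right\rfloor\right)-1-\xi_B. \tag{2.3}
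$$

In particular, $b$ does not depend on $N$.

Write (2.2) as a weight for the $n$ inner ions, times a weight for the outer ions, times the cross factor $\mathbf 1_{y_n<y_{n+1}}\prod_{j\le n<k}|1-z_j/z_k|^{2\Xi}$. The inner weight is integrable at $\Delta=\infty$. The outer weight is proportional to $\prod_{k>n}e^{-2|b_k|(\Delta-y_k)}$ times a bounded factor, whose angular mean is at least 1 by Jensen's inequality.

Once the outer weight is normalized, its density at bounded $y$ is therefore exponentially small in $\Delta$ if $b_{n+1}<0$, and is $O(1/\Delta)$ if $b_{n+1}=0$. The cross factor is bounded and tends to 1 in probability. By dominated convergence, the density at fixed $r$ tends to that of the $n$ inner ions alone. The number of condensed ions found in [3] is thus correct at every real coupling.

From now on $\Delta=\infty$. The inversion $w_j=1/z_j$ maps the condensed ions into the unit disk, with partition function

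$$
Z_n=\frac1{n!}\int_{|w_j|\le1}\prod_{j<k}|w_j-w_k|^{2\Xi}\prod_j|w_j|^{2b-2}\,d^2w_j. \tag{2.4}
$$

Averages in this gas are written $\langle\cdot\rangle_n$, and $b$ is held fixed when $n$ varies. Everything below holds for any $b>0$. This includes the ions inside a disk studied in [5,6], for which $b=1$, and the cylinder geometry of [4], for which $b=\Xi/2$.

### B. Density profile and potential

We use the variables

$$
y=\log\frac rR,\qquad u=e^{-y}=\frac Rr,\qquad \Lambda=1+n(1-u).
$$

Let $p_n(y)=2\pi r^2\rho(r)$ be the density per unit $y$, and let $Q(r)$ be the mean number of ions within radius $r$. Define

$$
\psi_n(y)=2\Xi\int_R^r[n-Q(r')]\frac{dr'}{r'}=2\Xi\int_0^\infty\min(y,t)\,p_n(t)\,dt. \tag{2.5}
$$

By Gauss' theorem, the mean potential drop from $R$ to $r$, multiplied by $\beta q$, is $2(\xi-n\Xi)y+\psi_n(y)$. The first term comes from the net charge of the disk and its cloud. The second is the drop across the cloud.

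Throughout, $c$ and $C$ are positive constants that depend only on $\Xi$ and $b$, as do the constants in $O(\cdot)$. The notation $f\asymp g$ means $cg\le f\le Cg$.

**Main result.** *For every $\Xi>0$ and $b>0$, uniformly in $n\ge1$ and $r\ge R$,*

$$
\psi_n=O(1)+
\begin{cases}
(2-\Xi)\log\Lambda,&\Xi<2,\\
\log(1+\log\Lambda),&\Xi=2,\\
0,&\Xi>2,
\end{cases} \tag{2.6}
$$

*and*

$$
\rho(r)\asymp\frac{n^2}{R^2}\left(\frac Rr\right)^{2+2b}\times
\begin{cases}
\Lambda^{-2},&\Xi<2,\\
\Lambda^{-2}(1+\log\Lambda)^{-1},&\Xi=2,\\
\Lambda^{-\Xi},&\Xi>2.
\end{cases} \tag{2.7}
$$

For the planar limit we use the reduced density $\widetilde\rho=2\pi R^2\rho/(N\xi)$ and the distance $X=x/\mu$, where $x=r-R$ and $\mu=R/\xi$ is the Gouy–Chapman length. As $N\to\infty$ at fixed $\Xi$ and $\xi_B$, we have $\Lambda\to1+X/\Xi$. We will see that $\widetilde\rho$ is decreasing and uniformly bounded, so it converges along subsequences by Helly's theorem. Our planar statements apply to every such limit.

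## III. Arbitrary couplings

### A. Insertion of one ion

Set

$$
P(z)=\prod_j(z-w_j),\qquad P^*(z)=\prod_j(1-\bar w_jz),\qquad G(z,w)=\log\left|\frac{1-\bar zw}{z-w}\right|\ge0,
$$

and

$$
V(z)=\sum_jG(z,w_j),\qquad V_j=\sum_{k\ne j}G(w_j,w_k). \tag{3.1}
$$

Then $|P|=|P^*|e^{-V}$. For $m=1,2$, let $M_{n,m}(u)=\langle|P^*(u)|^{2m\Xi}\rangle_n$. Let $\langle\cdot\rangle_{n,m,u}$ be the normalized average with the extra weight $|P^*(u)|^{2m\Xi}$.

Singling out one ion in (2.4) gives, with $\lambda_n=Z_n/Z_{n+1}$,

$$
p_{n+1}(y)=2\pi\lambda_nu^{2b}\langle|P(u)|^{2\Xi}\rangle_n
=p^0_{n+1}(y)\,\langle e^{-2\Xi V(u)}\rangle_{n,1,u}, \tag{3.2}
$$

where $p^0_{n+1}(y)=2\pi\lambda_nu^{2b}M_{n,1}(u)$. More generally, for any function $\phi\ge0$,

$$
\Big\langle\sum_j\phi(y_j,V_j)\Big\rangle_{n+1}
=\int_0^\infty p^0_{n+1}(y)\,\big\langle e^{-2\Xi V(u)}\phi(y,V(u))\big\rangle_{n,1,u}\,dy. \tag{3.3}
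$$

Positive powers of $|P|$, $|P^*|$ and $e^{-V}$ are subharmonic in the unit disk. By rotation invariance, their averages $\langle\cdot\rangle_n$ are nondecreasing in $u$. In particular, $u^{-2b}p_n(y)$ is nonincreasing in $y$.

For fixed $n$, the averages $\langle|P(u)|^{2\Xi}\rangle_n$ and $M_{n,m}(u)$ are continuous and positive on $[0,1]$. The bounds we seek are therefore immediate for bounded $n$, and we may assume that $n$ is large.

We need two estimates. The first, proved in Appendix A, bounds the $k$-point densities in the $w$ plane for all the averages just defined:

$$
\varrho^{(k)}(w_1,\dots,w_k)\le\prod_{i=1}^k\sigma(w_i),\qquad \sigma(w)=\frac{C|w|^{2b-2}}{(1-|w|)^2}. \tag{3.4}
$$

The second, proved in Appendix B, says that the layer of ions at the wall responds as a conductor, and that this response hardly affects $V$. There is a constant $L$ such that, for $L/n\le y\le\log2$,

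$$
M_{n,m}(u)=(1-u^2)^{-m^2\Xi}\exp\!\big[O\big((ny)^{-1/2}\big)\big], \tag{3.5}
$$

$$
\langle\Phi(V(u))\rangle_{n,m,u}=\langle\Phi(V(u))\rangle_n+O\big(\|\Phi'\|_\infty(ny)^{-1/2}\big). \tag{3.6}
$$

Here $\Phi$ is any $C^1$ function on $[0,\infty)$ with bounded derivative.

### B. Contact density

Replacing the unit disk by a disk of radius $a$ multiplies $Z_n$ by $a^{\Xi n(n-1)+2bn}$. Differentiating at $a=1$ gives the contact theorem [3,12]:

$$
p_n(0)=n[\Xi(n-1)+2b]. \tag{3.7}
$$

We use it to find the order of $\lambda_n$. First, $M_{n,1}(u)\asymp(n/\Lambda)^\Xi$ for all $y\ge0$. For $L/n\le y\le\log2$ this is (3.5). For larger $y$ it follows from monotonicity and $M_{n,1}(0)=1$. For smaller $y$ it follows from monotonicity and

$$
|1-uw|^2-u|1-w|^2=(1-u)(1-u|w|^2)\ge0,
$$

which gives $M_{n,1}(1)\le e^{L\Xi}M_{n,1}(e^{-L/n})$.

Since $V(1)=0$, we have $p_n^0(0)=p_n(0)\asymp n^2$. Hence

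$$
\lambda_n\asymp n^{2-\Xi},\qquad p_n^0(y)\asymp n^2u^{2b}\Lambda^{-\Xi}. \tag{3.8}
$$

### C. Density profile

We have $p_n\le p_n^0$ because $V\ge0$. Combining this with (3.4),

$$
p_n(y)\le Cn^2u^{2b}\Lambda^{-\max(2,\Xi)}. \tag{3.9}
$$

The mean of $G(u,w)$ over the circle $|w|=e^{-t}$ is $\min(y,t)$, so $\psi_n(y)=2\Xi\langle V(u)\rangle_n$. This leads to the lower bound

$$
p_{n+1}(y)\ge c\,n^2u^{2b}\Lambda^{-\Xi}e^{-\psi_n(y)}. \tag{3.10}
$$

There are three ranges to check.

- For $L/n\le y\le\log2$, apply Jensen's inequality to the last form of (3.2), then use (3.6) with $\Phi(v)=v$.
- For $y>\log2$, apply Jensen's inequality to the first form, and use $\langle\log|P(u)|\rangle_n=-\langle V(u)\rangle_n$ and $\Lambda\asymp n$.
- For $y<L/n$, use $p_{n+1}(y)\ge p_{n+1}(L/n)$ and $\psi_n(L/n)\le2\Xi L$.

Finally, let $H_n(y)=\langle e^{-2\Xi V(u)}\rangle_n$. This function is nonincreasing and satisfies $e^{-\psi_n}\le H_n\le1$. By (3.2) and (3.6),

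$$
p_{n+1}(y)=p^0_{n+1}(y)\big[H_n(y)+O\big((ny)^{-1/2}\big)\big],\qquad L/n\le y\le\log2. \tag{3.11}
$$

### D. Potential

Put $y_*=1/10$ and $\bar y=\min(y,y_*)$, so that $\Lambda\asymp1+n\bar y$. By (3.9), the range $t>\bar y$ contributes a bounded amount to (2.5). Thus

$$
\psi_n(y)=s_n(y)+O(1),\qquad
s_n(y)=2\Xi\int_0^{\bar y}t\,p_n(t)\,dt=2\Xi\Big\langle\sum_{y_j\le\bar y}y_j\Big\rangle_n. \tag{3.12}
$$

We bound such sums with an inequality that holds for each configuration. Let $I$ be a set of ions with $y_j\le y_*$, and define

$$
S_I=\sum_{j\in I}y_j,\qquad B_I(z)=\prod_{j\in I}\frac{z-w_j}{1-\bar w_jz}.
$$

On the unit circle $1/B_I=\overline{B_I}$. The residue theorem applied to $1/(zB_I)$ therefore gives

$$
\overline{B_I(0)}=\frac1{B_I(0)}+\sum_{j\in I}\frac1{w_jB_I'(w_j)}.
$$

We have $|B_I(0)|=e^{-S_I}$ and $(1-|w_j|^2)|B_I'(w_j)|\ge e^{-V_j}$. Consequently,

$$
\sinh S_I\le\sum_{j\in I}e^{V_j}\sinh y_j\le2\sum_{j\in I}y_je^{V_j}. \tag{3.13}
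$$

This controls the ions with small $V_j$. Those with large $V_j$ are rare, by (3.3).

## IV. The weakly coupled case, Ξ < 2

### A. Potential

Let $\alpha=2-\Xi$ and $A(t)=[(1+n\bar y)(1+nt)]^{\alpha/2}$. Among the ions with $y_j\le\bar y$, let $I$ consist of those with $e^{2\Xi V_j}\le A(y_j)$. By (3.3) and (3.8), the mean of $\sum y_j$ over the others is at most

$$
\int_0^{\bar y}\frac{t\,p_n^0(t)}{A(t)}\,dt
\le C(1+n\bar y)^{-\alpha/2}\int_0^{n\bar y}(1+v)^{\alpha/2-1}dv\le C.
$$

For the ions in $I$, the convexity of $\sinh$, (3.13) and (3.9) give

$$
\begin{aligned}
\sinh\langle S_I\rangle_n&\le2\int_0^{\bar y}t\,p_n(t)A(t)^{1/(2\Xi)}dt\\
&\le C(1+n\bar y)^{\alpha/(4\Xi)}\int_0^{n\bar y}(1+v)^{\alpha/(4\Xi)-1}dv
\le C\Lambda^{\alpha/(2\Xi)}.
\end{aligned}
$$

By (3.12), $\psi_n\le\alpha\log\Lambda+C$. Comparing (3.9) with (3.10) gives $\psi_n\ge\alpha\log\Lambda-C$. Hence

$$
\psi_n=(2-\Xi)\log\Lambda+O(1). \tag{4.1}
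$$

### B. Density profile

Substituting (4.1) in (3.10) gives a lower bound of the same order as (3.9). This proves (2.7) for $\Xi<2$.

In the planar limit, $s_n$ tends to $2\int_0^XX'\widetilde\rho(X')\,dX'$. Therefore, for large $X$,

$$
\widetilde\rho(X)\asymp X^{-2},\qquad
\int_0^XX'\widetilde\rho(X')\,dX'=\left(1-\frac\Xi2\right)\log X+O(1). \tag{4.2}
$$

In physical units, the average of $x^2\rho(x)$ with respect to $\log x$ converges to

$$
\frac{2-\Xi}{4\pi\Xi}=\frac1{\pi\Gamma}\left(1-\frac\Gamma4\right). \tag{4.3}
$$

This amplitude does not depend on the charge of the wall. It is asymptotic to the Poisson–Boltzmann value as $\Xi\to0$, equals the known value $1/(4\pi)$ at $\Xi=1$ [4,5], and vanishes as $\Xi\to2$.

## V. The Ξ = 2 case

### A. Potential

Let $\ell=1+\log\Lambda$. At this coupling, (3.13) alone would leave an error of order $\log\log\ell$. We remove it by treating close pairs of ions separately.

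Let $d_j=1-|w_j|$, and attach to each ion the open disk of center $w_j$ and radius $d_j/2$. An ion is *isolated* if its disk meets no other such disk, and *crowded* otherwise.

*Isolated ions.* By (3.3) and (3.8), the ions with $y_j\le\bar y$ and $e^{4V_j}>\ell$ contribute at most $4\ell^{-1}\int_0^{\bar y}t\,p_n^0\,dt\le C$ to $s_n$. Let $I$ be the set of isolated ions with $y_j\le\bar y$ and $e^{4V_j}\le\ell$.

We use the Hurwitz–Carathéodory covering theorem [13]: if $F$ is holomorphic in the unit disk, $F(0)=0$, and $F$ has no other zero, then $F$ takes every value of modulus less than $|F'(0)|/16$.

For $j\in I$, the only zero of $B_I$ in the disk of ion $j$ is $w_j$, and $|B_I'(w_j)|\ge\ell^{-1/4}/(2d_j)$. So $B_I$ takes every value of modulus less than $\ell^{-1/4}/64$ in each of $|I|$ disjoint disks. Since $B_I$ is rational of degree $|I|$, it takes these values nowhere else. The origin lies outside the disks, so $|B_I(0)|\ge\ell^{-1/4}/64$. That is,

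$$
4S_I\le\log\ell+C. \tag{5.1}
$$

*Crowded ions.* The ions with $y_j\le4L/n$ contribute at most $4L$ to $\sum y_j$. Consider a crowded ion at $w$, with $|w|=e^{-t}$ and $4L/n\le t\le y_*$. It has a neighbor $w'$ with $|w-w'|\le2t$ and $1/2\le|w'|\le e^{-t/4}$. The pair density is

$$
\varrho^{(2)}(w,w')=\lambda_{n-1}\lambda_{n-2}|ww'|^{2b-2}|w-w'|^4\,\langle|P(w)P(w')|^4\rangle_{n-2}.
$$

By (3.8), the Cauchy–Schwarz inequality and monotonicity, this is at most $Ct^4\langle|P(e^{-t/4})|^8\rangle_{n-2}$. Equations (3.5) and (3.6) with $m=2$ then give

$$
\varrho^{(2)}(w,w')\le Ct^{-4}\big[\langle e^{-8V(e^{-t/4})}\rangle_{n-2}+(nt)^{-1/2}\big].
$$

The neighbor ranges over an area $O(t^2)$. Hence

$$
\begin{aligned}
\Big\langle\sum_{\text{crowded},\ y_j\le y_*}y_j\Big\rangle_n
&\le C+C\int_{L/n}^{y_*}\langle e^{-8V(e^{-t})}\rangle_{n-2}\,\frac{dt}t\\
&\le C+C\Big\langle\sum_{y_j\le y_*}y_je^{-4V_j}\Big\rangle_{n-1}.
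\end{aligned} \tag{5.2}
$$

The second step uses (3.6) with $m=1$, (3.3), and $p_{n-1}^0(t)\asymp t^{-2}$.

The last sum is bounded in every configuration. Indeed, let $S(a)$ be the sum of the $y_j\le y_*$ for which $V_j\le a$. By (3.13), $\sinh S(a)\le2e^aS(a)$. Since $\sinh s\ge se^{s/2}/2$, it follows that $S(a)\le2a+2\log4$. Thus

$$
\sum_{y_j\le y_*}y_je^{-4V_j}\le\sum_{a=0}^\infty e^{-4a}S(a+1)\le C.
$$

Adding the contributions, we obtain

$$
s_n(y)\le\log\ell+C. \tag{5.3}
$$

*Lower bound.* It suffices to consider $y\le y_*$ with $\tau=\log(ny)\ge2$, where $\ell\asymp\tau$. Define the deficit $k_n(y)=\log\log(ny)-s_n(y)$, and define $y'$ by $(n+1)y'=e^{\tau/2}$. Then $\log(y/y')\ge\tau/2$, and (3.10) gives

$$
s_{n+1}(y)-s_{n+1}(y')\ge c\,\tau e^{-s_n(y)}=c\,e^{k_n(y)}.
$$

By (5.3), the left side is at most $k_{n+1}(y')+C$. Therefore

$$
k_{n+1}(y')\ge c\,e^{k_n(y)}-C. \tag{5.4}
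$$

Choose $k_0\ge1$ such that $ce^k-C\ge k$ for all $k\ge k_0$. Since $s_n\ge0$, a deficit of at least $k_0$ requires $\tau\ge e^{k_0}>2$. If such a deficit occurred, (5.4) would reproduce it with $\tau$ halved, and this could be repeated indefinitely. That is impossible, so $k_n(y)<k_0$. We conclude that

$$
\psi_n=\log(1+\log\Lambda)+O(1). \tag{5.5}
$$

### B. Density profile

The lower bound in (2.7) follows from (3.10) and (5.5).

For the upper bound, take $y\le y_*$ with $\tau$ large enough that $y'\ge L/n$. By (5.5), $s_{n+1}(y)-s_{n+1}(y')\le C$. The monotonicity of $H_n$ and (3.11) give

$$
\frac\tau2H_n(y)\le\int_{y'}^yH_n(t)\frac{dt}t\le C\,[s_{n+1}(y)-s_{n+1}(y')]+C\le C.
$$

Using (3.11) again, $p_{n+1}(y)\le Cp^0_{n+1}(y)/\tau$, as required. For smaller $\tau$ the bound (3.9) suffices. For $y>y_*$ we use the monotonicity of $u^{-2b}p_{n+1}$. This proves (2.7) for $\Xi=2$.

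In the planar limit, for large $X$,

$$
\widetilde\rho(X)\asymp\frac1{X^2\log X},\qquad
\int_0^XX'\widetilde\rho(X')\,dX'=\frac12\log\log X+O(1). \tag{5.6}
$$

The inverse square law inferred in [4] at this coupling thus carries a logarithmic correction.

## VI. Strong couplings: the case Ξ > 2

### A. Potential

By (3.9) and (3.12),

$$
0\le\psi_n\le C+C\int_0^\infty v(1+v)^{-\Xi}dv\le C. \tag{6.1}
$$

The drop across the cloud stays bounded, however large the charge of the disk.

### B. Density profile

With (6.1), the bounds (3.9) and (3.10) are of the same order. This completes the proof of (2.6) and (2.7).

In this regime the planar tail also has a pointwise amplitude. Given a planar limit, pass to a further subsequence along which $n^{\Xi-2}\lambda_n$ converges, and along which $H_n$ converges as a function of $X$. Equations (3.5) and (3.11) then give, for large $X$,

$$
X^\Xi\widetilde\rho(X)=a(X)+O(X^{-1/2}).
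$$

The function $a$ is nonincreasing, and it is bounded away from zero because $H_n\ge e^{-\psi_n}\ge c$. Hence

$$
\widetilde\rho(X)\sim a_\infty X^{-\Xi}\quad(X\to\infty),\qquad 0<a_\infty<\infty. \tag{6.2}
$$

The power $X^{-\Xi}$ is the Boltzmann factor of one ion attracted by its image in a conducting line. The exponential profile of the strong coupling expansions [3,4] describes the vicinity of the wall, but at every fixed $\Xi>2$ it gives way to (6.2).

## VII. Conclusion

We have determined the order of the density profile at all couplings, distances and ion numbers, and the potential up to a bounded term. The double layer changes character at $\Xi=2$, that is $\Gamma=4$. Below this value, the mutual repulsion of the distant ions sustains an inverse square tail with amplitude (4.3). Above it, the image attraction determines the tail and the potential drop saturates.

This threshold differs from the threshold $\Xi=1$ for full condensation at $\xi_B=0$ [3]. It concerns the extent of the condensed cloud. By (2.7), for large $n$ the mean number of condensed ions beyond $r=2R$ is of order $1$ for $\Xi<2$, $1/\log n$ for $\Xi=2$, and $n^{2-\Xi}$ for $\Xi>2$.

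For $\xi_B=0$ and $\Xi>1$ we have $b=\Xi-1$. Equation (2.7) then extends the far-field decay $r^{-2\Xi}$, derived in [3] for integer couplings, and gives the order in $N$ of its prefactor.

Some questions remain open. For $\Xi\le2$ we have proved the exact amplitudes in the integrated forms (4.2) and (5.6), not as pointwise limits. We have not computed $a_\infty$ or shown that the planar limit is independent of the subsequence. Our constants are also not uniform as $\Xi\to2$.

## Appendix A: Bound on the correlation functions

Consider the gas (2.4) with an extra one-body weight $h$, where $h$ is continuous on the closed disk and $\log h$ is subharmonic. We show that its density satisfies $\varrho(z)\le\sigma(z)$, with a constant independent of $h$ and $n$. This implies (3.4) by induction on $k$. Indeed, both the weight $|1-uw|^{2m\Xi}$ and the factors $|w-w_i|^{2\Xi}$ produced by fixing ions are admissible.

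Fix $z$. Let $a=3/4$ if $|z|\le1/4$, and $a=(1-|z|)/6$ otherwise. The annulus $\Omega=\{a/2<|w-z|<a\}$ lies in $1/8\le|w|\le1$.

Fix the positions of $n-1$ ions, and let $\nu(t)$ count those at distance less than $t$ from $z$. Put

$$
\eta(t)=\int_0^t\nu(t')\frac{dt'}{t'},\qquad E(w)=h(w)\prod_{j<n}|w-w_j|^{2\Xi}.
$$

By Jensen's formula and Jensen's inequality, the mean of $E$ on the circle $|w-z|=t$ is at least $E(z)e^{2\Xi\eta(t)}$. Since $\nu=t\eta'$,

$$
\int_{a/2}^a(1+\nu)e^{-\Xi\eta}dt\le a\left(\frac12+\frac1\Xi\right).
$$

Hölder's inequality gives

$$
\left(\frac a2\right)^3\le\int_{a/2}^a\frac{e^{2\Xi\eta}}{(1+\nu)^2}dt\ \left(\int_{a/2}^a(1+\nu)e^{-\Xi\eta}dt\right)^2,
$$

so the first integral on the right is at least $ca$. It follows that

$$
c\,a^2E(z)\le\int_\Omega\frac{|w|^{2b-2}E(w)}{[1+\nu(|w-z|)]^2}\,d^2w. \tag{A.1}
$$

Integrate (A.1) against the Boltzmann weight of the $n-1$ ions, and divide by $(n-1)!$ times the $n$-ion partition function. The left side becomes $ca^2|z|^{2-2b}\varrho(z)$. The right side becomes the mean of a sum over the ions in $\Omega$, in which the $k$-th closest ion to $z$ has weight $k^{-2}$. This sum is at most $\pi^2/6$, which proves the claim.

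## Appendix B: Response of the condensed layer

We prove (3.5) and (3.6). In this appendix, averages and $L^p$ norms refer to $\langle\cdot\rangle_{n,m,u}$, with $0\le u<1$.

### 1. Loop equation

Fix $z$ with $|z-u|<1-u$. Let $d=1-|z|$, and let $\mathcal B$ be the disk $|w-z|<d/2$. Define

$$
f(w)=\frac{\bar zw}{1-\bar zw},\qquad
g(w)=\frac{z\,\overline{(w-z)}}{\max(|w-z|,d/2)^2},\qquad
h(w)=\frac{uw}{1-uw},
$$

$$
\omega(w)=|1-\bar zw|,\qquad \kappa(w)=\frac{(1-|z|^2)(1-|w|^2)}{\omega(w)^2}\in[0,1].
$$

A subscript $j$ denotes evaluation at $w_j$. We write $U=U(z)=\sum f_j$, $W=\sum g_j$ and $J=\sum\kappa_j$.

Inside $\mathcal B$ we have $d\le\omega\le5d/2$ and $\kappa\ge c$, so $\mathcal B$ contains at most $CJ$ ions. Outside $\mathcal B$ we have $|w-z|\le\omega\le5|w-z|$ and

$$
g=\frac z{w-z},\qquad \bar g-f=\frac{\bar z(1-|w|^2)}{(\bar w-\bar z)(1-\bar zw)}.
$$

Also $\omega\le|1-uw|+|z-u|\le2|1-uw|$. Hence, everywhere in the unit disk,

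$$
|f|+|g|+|h|\le\frac C\omega,\qquad |\bar g-f|\le\frac{C\kappa}d. \tag{B.1}
$$

Consider the operator

$$
\mathcal D=\sum_j\big(w_jf_j\,\partial_{w_j}-\bar w_j\bar g_j\,\partial_{\bar w_j}\big).
$$

Its coefficients are Lipschitz and vanish at the origin. Since $f=\bar g$ on the unit circle, integration by parts produces no boundary term. It gives

$$
\langle\mathcal DF+F\mathcal A\rangle=0, \tag{B.2}
$$

where $\mathcal A$ is the divergence of $\mathcal D$ plus $\mathcal D$ applied to the logarithm of the weight.

To compute $\mathcal A$, we use the identity

$$
\frac{wf(w)-w'f(w')}{w-w'}=f(w)f(w')+f(w)+f(w')
$$

and introduce the symmetric kernel

$$
K(w,w')=\frac{wg(w)-w'g(w')}{w-w'}+g(w)g(w'),\qquad K(w,w):=\partial_w(wg)+g^2.
$$

The result is

$$
\begin{aligned}
\mathcal A={}&\Xi nU+\frac\Xi2\big(U^2+\bar W^2\big)+(2-\Xi)U+(b-1)(U-\bar W)
+\Big(1-\frac\Xi2\Big)\sum_j\big(f_j^2+\bar g_j^2\big)\\
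&-\sum_j\bar K_{jj}-\frac\Xi2\sum_{j\ne k}\bar K_{jk}
+m\Xi\sum_j\big(\bar g_j\bar h_j-f_jh_j\big).
\end{aligned} \tag{B.3}
$$

The kernel $K$ vanishes when both points lie outside $\mathcal B$, and is $O(d^{-2})$ when both lie inside. For $w\in\mathcal B$ and $w'\notin\mathcal B$,

$$
K(w,w')=\frac{z\,\chi(w)\,w'}{(w'-w)(w'-z)},\qquad \chi(w)=1-\frac{4|w-z|^2}{d^2}. \tag{B.4}
$$

Here $\chi\le\min(1,4|w'-w|/d)$, which implies $\chi/|w'-w|\le C/\omega(w')$. Therefore

$$
|K(w,w')|\le C\,\omega(w')^{-2}\qquad\text{for }w\in\mathcal B\text{ and all }w'. \tag{B.5}
$$

### 2. Moment bounds

Let $T=|n+U|$. The identity

$$
\operatorname{Re}(n+2U)=\sum_j\frac{1-|zw_j|^2}{\omega_j^2} \tag{B.6}
$$

implies

$$
|U|\le T,\qquad \sum_j\omega_j^{-2}\le\frac{2T}d,\qquad J\le4dT.
$$

By (B.1), we also have $|\bar W-U|\le CJ/d\le CT$. Inserting these bounds and (B.5) in (B.3) gives

$$
\mathcal A=\Xi\,U(n+U)+O\big(T(1+J)/d\big).
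$$

Take $F=U\bar U^2/(n+U)$ in (B.2). Since $|\mathcal DU|+|\mathcal D\bar U|\le C\sum\omega_j^{-3}\le CT/d^2$, we have $|\mathcal DF|\le C|U|^2/d^2$. Thus

$$
\langle|U|^4\rangle\le Cd^{-1}\langle|U|^3(1+J)\rangle+Cd^{-2}\langle|U|^2\rangle,
$$

and Hölder's inequality yields

$$
d\,\|U\|_4\le C(1+\|J\|_4). \tag{B.7}
$$

The ions with $1-|w_j|<1/n$ contribute at most $(4d/n)\sum\omega_j^{-2}\le8+8|U|/n$ to $J$. For the others we use (3.4). The angular mean of $\kappa$ is at most $2\min(d,1-|w|)$, so for $nd\ge2$,

$$
\int_{1-|w|\ge1/n}\kappa\,\sigma\,d^2w\le C\log(nd).
$$

Expanding the fourth power of their contribution and using $\kappa\le1$, we find

$$
\|J\|_4\le C\log(nd)+8\|U\|_4/n.
$$

If $nd\ge L_0$, with $L_0$ a large constant, the last term can be absorbed in (B.7). Hence

$$
d\,\|U\|_4+\|J\|_4\le C\log(nd). \tag{B.8}
$$

Next, $G(z,w)\le\sinh G(z,w)=\kappa\omega/(2|w-z|)$, which is at most $5\kappa/2$ outside $\mathcal B$. If $|z|\ge1/2$, then $\int_{\mathcal B}(G^2+\sinh G)\,\sigma\,d^2w\le C$. For such $z$, (3.4) and (B.8) give

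$$
\|V(z)\|_2+\Big\langle\sum_j\sinh G(z,w_j)\Big\rangle\le C\log(nd). \tag{B.9}
$$

### 3. The image charge

Now take $z=u$, with $nd\ge4L_0$. Let $U^\sharp$ be the mean of $|U(\zeta)|$ over the circle $|\zeta-u|=3d/4$. The bound (B.8) applies at every point of this circle, so $\|U^\sharp\|_4\le C\log(nd)/d$. Since $\bar U(\zeta)$ is holomorphic, Cauchy's formula gives

$$
|\bar U|+d\,|\bar U'|\le CU^\sharp\qquad\text{on }\mathcal B.
$$

We first refine the estimate of the $K$ terms. For $w\in\mathcal B$, set

$$
K^*(w,w')=\frac{z\,\chi(w)\,\bar w'}{(1-\bar w'w)(1-\bar w'z)}.
$$

For $w'\notin\mathcal B$, (B.4) gives

$$
K-K^*=\frac{z\,\chi(w)\,(1-|w'|^2)(w'-\bar w'wz)}{(w'-w)(w'-z)(1-\bar w'w)(1-\bar w'z)}.
$$

Here $|w'-\bar w'wz|\le C\omega(w')$ and $|1-\bar w'w|\ge\omega(w')/2$. Hence $|K-K^*|\le C\kappa(w')/d^2$. The same bound holds for $w'\in\mathcal B$, where both kernels are $O(d^{-2})$. Moreover,

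$$
\sum_kK^*(w,w_k)=z\,\chi(w)\,\frac{\bar U(w)-\bar U(z)}{w-z}=O(U^\sharp/d).
$$

The $K$ terms of (B.3) are therefore $O(JU^\sharp/d+J^2/d^2)$.

For the other terms, note that $h=f$ and that $\sum(f_j+f_j^2)=\overline{z\bar U'(z)}$. By (B.1), replacing $\bar g_j$ by $f_j$ in the two remaining sums over $j$ costs $O(J/d^2)$. Finally, (B.6) can be rewritten as

$$
\sum_j|f_j|^2=\frac{u^2}{1-u^2}\left(n+2\operatorname{Re}U-\frac J{1-u^2}\right).
$$

Collecting terms, we obtain

$$
\mathcal A=\Xi n\left(U+\frac{mu^2}{1-u^2}\right)+\mathcal E,\qquad
|\mathcal E|\le C\left(U^\sharp+\frac{1+J}d\right)^2. \tag{B.10}
$$

In particular, $\|\mathcal E\|_2\le Cd^{-2}\log^2(nd)$.

Taking $F=1$ in (B.2) now gives

$$
u\,\partial_u\log M_{n,m}=-2m\Xi\,\langle\operatorname{Re}U\rangle
=\frac{2m^2\Xi u^2}{1-u^2}+O\left(\frac{\log^2(nd)}{nd^2}\right). \tag{B.11}
$$

We integrate against $du/u$ from $0$ to a point $a$ with $1/2\le a\le1-4L_0/n$.

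- On $[0,n^{-2}]$ we use the direct bound $|U|\le2nu$, which gives an error $O(1/n)$.
- On $[n^{-2},1/2]$ the error is $O(n^{-1}\log^3n)$.
- On $[1/2,a]$ the error is at most $C\int_{n(1-a)}^\infty v^{-2}\log^2v\,dv$.

Each error is $O([n(1-a)]^{-1/2})$, and the main term integrates to $-m^2\Xi\log(1-a^2)$. This proves (3.5), with $L=8L_0$.

### 4. Decoupling of the Green potential

Keep $a$ as above, let $0<u\le a$, and continue with $z=u$ and $d=1-u$. We may assume that $\Phi$ is real, with $\Phi(0)=0$ and $|\Phi'|\le1$. Put $F=\Phi(V(a))$. Since $|a-u|<1-u$, the bound (B.9) also applies at the point $a$. In particular, $\|F\|_2\le C\log(nd)$.

We have $u\,\partial_u\langle F\rangle=-2m\Xi\operatorname{Cov}(F,\operatorname{Re}U)$. Apply (B.2) to $F-\langle F\rangle$; this is permitted because the logarithmic singularities of $F$ have integrable gradients. Taking the real part and using (B.10),

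$$
u\,\partial_u\langle F\rangle=\frac{2m}n\big[\langle\operatorname{Re}\mathcal DF\rangle+\operatorname{Cov}(F,\operatorname{Re}\mathcal E)\big]. \tag{B.12}
$$

To bound the first term, write $w\,\partial_wG(a,w)=-k/2$, where

$$
k=\frac{(1-a^2)w}{(w-a)(1-aw)}.
$$

Then

$$
\operatorname{Re}\mathcal DG(a,w)=-\tfrac12\operatorname{Re}\big[(f-\bar g)\bar k\big]+\operatorname{Im}f\,\operatorname{Im}k.
$$

By (B.1), $|f-\bar g|\le C(1-|w|^2)/d^2$, while $(1-|w|^2)|k|\le2\sinh G(a,w)$. Furthermore,

$$
\operatorname{Im}f=\frac{u\operatorname{Im}w}{|1-uw|^2},\qquad
|\operatorname{Im}k|=2\sinh G(a,w)\,\frac{a|\operatorname{Im}w|}{|w-a|\,|1-aw|}.
$$

Since $|\operatorname{Im}w|\le|w-a|$ and $a|\operatorname{Im}w|\le|1-aw|$, both terms of $\operatorname{Re}\mathcal DG$ are $O(d^{-2}\sinh G)$. Thus

$$
|\operatorname{Re}\mathcal DF|\le Cd^{-2}\sum_j\sinh G(a,w_j).
$$

Equations (B.9), (B.10) and (B.12) now give

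$$
|u\,\partial_u\langle F\rangle|\le C\,\frac{\log^3(nd)}{nd^2}.
$$

We integrate from $0$ to $a$ as for (B.11). Each of the three errors gains one logarithmic factor, and their sum is still $O([n(1-a)]^{-1/2})$. At $u=0$ the average is $\langle\cdot\rangle_n$, so this proves (3.6).
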